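\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sa}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ominv}{\Omega^{\mathrm{inv}}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{(\,#1\mid #2\,)}
\newcommand{\n}[1]{\Vert #1\Vert}

\begin{document}

\title{Hodge theory on quantum groups and the eigenvalues of the
Laplacian: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs, under the original hypotheses, of the principal
results of Kustermans, Murphy and Tuset on $*$-differential calculi over
compact quantum groups. These are the existence of a unitary Hodge operator
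that commutes with the Laplacian, the Hodge decomposition, and the complete
list of eigenvalues of the Laplacian for Woronowicz's three-dimensional
calculus.
\end{abstract}

\section{Introduction}

A left-covariant differential calculus over a compact quantum group, in the
sense of S.L.~Woronowicz~\cite{WOR1,WOR3}, plays the role of the de~Rham
complex of a compact Lie group. J.~Kustermans, G.J.~Murphy and
L.~Tuset~\cite{KMT} developed Hodge theory for such calculi. Their main
result has three parts. The forms admit a Hodge decomposition; the inner
product can be chosen so that the Hodge operator $L$ is unitary and commutes
with the Laplacian; and, for the three-dimensional calculus over $SU_q(2)$,
every eigenvalue of the Laplacian can be written down. In this paper we give
simpler proofs of all three parts. From the theory of quantum groups we
assume only the basic properties of the Haar integral, the structure theorem
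for covariant bi-modules, the Peter--Weyl decomposition and Woronowicz's
description of the example. No result of~\cite{KMT} is used.

Two observations shorten the general theory. The first is that averaging
with the Haar integral is linear over the invariant forms \emph{on both
sides}. This reduces the pairing $\int\om^*\om'$ to the invariant forms in
one step, so we never move a function past a form and have no use for the
functionals that describe how to do so. The second is that the operator $F$
representing this pairing is normal. Absorbing $|F|$ into the inner product
makes $L$ unitary in all degrees at once, where~\cite{KMT} has separate
constructions below, above and in the middle degree. The commutation
relations then follow by taking a single adjoint.

For $SU_q(2)$ we keep from~\cite{KMT} the operator $T=Ld$ and its invariant
subspaces of dimension at most three. These subspaces are split there by
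means of the Haar inner product. That requires the adjoints of convolution
operators, a connectedness theorem, and orthogonality relations for the
entries of non-unitary representations, which rest on an induction in the
coordinate algebra \cite[Lemmas 2.3, 8.2, 8.7 and 8.9]{KMT}. None of this is
necessary. We show directly that on each subspace the Laplacian has matrix
$A^2+vv^t$, where $A$ is real symmetric and $Av=0$. The eigenvalues can be
read off from this, whether or not the basis is orthogonal.

Several ingredients have a history. The operator $F$ and the integration by
parts in Theorem~\ref{thm:codiff} are from~\cite{KMT}. Averaging of forms is
classical~\cite{CE}; for invariant integrals and Stokes' formula over quantum
groups see \cite[Section~4]{KMT0}. Our use of $|F|$ adapts the usual
construction of a complex structure compatible with a symplectic
form~\cite{MS}. The reduction of the Hodge decomposition to Peter--Weyl
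components is in~\cite{KMT}, and adjoints are constructed component by
component by R.~\'O~Buachalla and his collaborators~\cite{OB,OSR}; for this
part we claim only a shorter arrangement. A different Hodge theory, for
bicovariant calculi, is due to I.~Heckenberger and
A.~Sch\"uler~\cite{H,HS}. Related spectra are computed in~\cite{Z} for
functions on $SU_q(2)$, in~\cite{DMPZ} for another calculus, and
in~\cite{HL} for the classical Berger spheres.

The paper is arranged as follows. Section~\ref{sec:calculi} fixes the
terminology. The Hodge operator is constructed in Section~\ref{sec:hodge}
and the Hodge decomposition is proved in Section~\ref{sec:decomp}
(Theorem~\ref{thm:decomp}). In Section~\ref{sec:inner} we choose the inner
product (Theorem~\ref{thm:unitary}). Section~\ref{sec:example} contains the
eigenvalues (Theorem~\ref{thm:eigen}) and, as corollaries, short proofs of
the eigenvalue and commutator estimates of~\cite{KMT}.

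\section{Differential calculi}\label{sec:calculi}

Let $(\sa,\D)$ be a Hopf $*$-algebra with a \emph{Haar integral}, that is, a
positive unital functional $h$ such that
$(h\ot\id)\D(a)=(\id\ot h)\D(a)=h(a)1$, for all $a\in\sa$. Such a functional
is faithful.

By a \emph{$*$-differential calculus} over $\sa$ we mean a graded algebra
$\Om=\oplus_{k\ge0}\Om_k$, with $\Om_0=\sa$, carrying the following
structure, where $\om\in\Om_k$ and $\om'\in\Om_l$:
\begin{enumerate}
\item A linear map $d$ of degree one such that $d^2=0$, $d1=0$ and
$d(\om\om')=(d\om)\om'+(-1)^k\om\,d\om'$, and such that $\sa$ and $d\sa$
generate $\Om$;
\item A conjugate-linear involution of degree zero that extends that of
$\sa$, commutes with $d$ and satisfies
$(\om\om')^*=(-1)^{kl}\om'^*\om^*$;
\item An algebra homomorphism $\D_\Om\colon\Om\to\sa\ot\Om$ that extends
$\D$ and satisfies $\D_\Om d=(\id\ot d)\D_\Om$.
\end{enumerate}

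One sees on generators that $\D_\Om$ is a co-action preserving degrees and
the involution. Hence the \emph{invariant} forms, those $\xi$ with
$\D_\Om(\xi)=1\ot\xi$, make up a graded $*$-subalgebra $\ominv$. The
structure theorem for left-covariant bi-modules \cite[Theorem~2.1]{WOR3}
says that multiplication $\sa\ot\ominv\to\Om$ is bijective, and we identify
these two spaces. We always assume that the calculus is \emph{strongly
finite-dimensional}, meaning that $\dim\ominv<\infty$. Its \emph{dimension}
is the largest $N$ with $\Om_N\ne0$. It is \emph{non-degenerate} if
$\Om_{N-k}\,\om\ne0$ for every non-zero $\om\in\Om_k$.

An inner product on $\ominv$ is \emph{graded} if forms of different degrees
are orthogonal. We extend it to $\Om$ by
\[
\ip{a\xi}{b\eta}=h(b^*a)\ip\xi\eta\qquad(a,b\in\sa,\ \xi,\eta\in\ominv),
\]
and call the result a \emph{graded, left-invariant} inner product. When $d$
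has an adjoint $d^*\colon\Om\to\Om$, the \emph{Dirac operator} is $D=d+d^*$
and the \emph{Laplacian} is $\nabla=D^2=dd^*+d^*d$.

\begin{lem}\label{lem:average}
The map $P=(h\ot\id)\D_\Om$ is a projection of degree zero from $\Om$ onto
$\ominv$. It commutes with $d$, and $P(\eta a\xi)=h(a)\eta\xi$, for all
$a\in\sa$ and $\xi,\eta\in\ominv$.
\end{lem}

\begin{proof}
Apply $h\ot\id$ to the equations $\D_\Om d=(\id\ot d)\D_\Om$ and
$\D_\Om(\eta a\xi)=(1\ot\eta)\D(a)(1\ot\xi)$. The first assertion is the
case $\eta=1$.
\end{proof}

\section{The Hodge operator}\label{sec:hodge}

{\slshape In this section $(\Om,d)$ has dimension $N$ and
$\dim\ominv_N=1$. We are given a graded, left-invariant inner product and a
volume element, that is, a unit vector $\ta=\ta^*$ in $\ominv_N$.}

\medskip
Let $\int\om$ be the coefficient of $\ta$ in the component of $P\om$ of
degree $N$. Thus $\int a\ta=h(a)$, the functional $\int$ vanishes in degrees
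less than $N$, and $\int P\om=\int\om$. Define an operator $F$ on the
finite-dimensional space $\ominv$ by $\ip{F\xi}\eta=\int\eta^*\xi$, and
extend it to $\Om$ as $\id\ot F$. It maps $\Om_k$ into $\Om_{N-k}$.
Lemma~\ref{lem:average} gives
$\int(b\eta)^*a\xi=\int P(\eta^*b^*a\xi)=h(b^*a)\int\eta^*\xi$. In other
words,
\begin{equation}\label{eq:F}
\int\om^*\om'=\ip{F\om'}\om,\qquad\text{for all }\om,\om'\in\Om.
\end{equation}

\begin{thm}\label{thm:hodge}
The calculus is non-degenerate if, and only if, $F$ is invertible. In this
case there is a unique operator $L$ on $\Om$, the \emph{Hodge operator}, such
that $\int\om^*L\om'=\ip{\om'}\om$, for all $\om,\om'\in\Om$. It equals
$F^{-1}$, and so it is bijective, left $\sa$-linear and maps $\Om_k$ onto
$\Om_{N-k}$.
\end{thm}

\begin{proof}
If $\xi\in\ominv_k$ and $F\xi=0$, then $\ominv_{N-k}\,\xi=0$, since $\int$ is
injective on $\ominv_N$. Multiplying on the left by $\sa$ gives
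$\Om_{N-k}\,\xi=0$. So non-degeneracy makes $F$ injective on $\ominv$, and
hence invertible. The converse follows from
$\int(F\om)^*\om=\n{F\om}^2$. By~(\ref{eq:F}), the condition on $L$ says
exactly that $FL=\id$.
\end{proof}

\begin{thm}\label{thm:codiff}
If the calculus is non-degenerate and $d(\ominv_{N-1})=0$, then $d$ has an
adjoint, and $d^*=(-1)^kL^{-1}dL$ on $\Om_k$.
\end{thm}

\begin{proof}
For every form $\om$ we have $\int d\om=\int dP\om=0$. Hence, for
$\om\in\Om_k$ and $\om'\in\Om_{k-1}$,
\[
0=\int d(\om'^*L\om)=\ip\om{d\om'}-(-1)^k\ip{L^{-1}dL\om}{\om'}.\qedhere
\]
\end{proof}

\section{The Hodge decomposition}\label{sec:decomp}

Let $\sa$ be the Hopf $*$-algebra of a compact quantum group. The
Peter--Weyl theorem \cite[Chapter~11]{KS} states that
$\sa=\oplus_\alpha\sa_\alpha$, where $\sa_\alpha$ is the finite-dimensional
sub-coalgebra spanned by the matrix entries of an irreducible representation
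of class $\alpha$, and that the summands are orthogonal for $h(b^*a)$. The
next result is \cite[Theorem~4.1]{KMT}. It does not require the hypotheses
of Section~\ref{sec:hodge}.

\begin{thm}\label{thm:decomp}
Let $(\Om,d)$ be a strongly finite-dimensional $*$-differential calculus
over $\sa$, with any graded, left-invariant inner product. Then $d^*$
exists, and
\begin{enumerate}
\item $D$ and $\nabla$ are diagonalisable;
\item $\ker\nabla=\ker D=\ker d\cap\ker d^*$ and, for $t>0$,
\[\ker(\nabla-t)=\ker(D-\sqrt t)\oplus\ker(D+\sqrt t);\]
\item $\Om=\ker\nabla\oplus d\Om\oplus d^*\Om$, as an orthogonal sum.
\end{enumerate}
\end{thm}

\begin{proof}
The space $\Om$ is the orthogonal sum of the finite-dimensional spaces
$\sa_\alpha\ot\ominv$. Since $\D_\Om=\D\ot\id$, a form $\om$ lies in
$\sa_\alpha\ot\ominv$ exactly when $\D_\Om(\om)\in\sa_\alpha\ot\Om$ (for
sufficiency, apply the co-unit to the middle factor). This condition is
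preserved by $d$. So $d^*$ may be defined on each summand separately, and
$D$ is a direct sum of self-adjoint operators on finite-dimensional spaces.
It is therefore diagonalisable with real eigenvalues. This gives
Condition~1, the description of the eigenspaces of $\nabla=D^2$ in terms of
$D$, and the equality $\Om=\ker D\oplus D\Om$.

As $d^2=0$, we have $d\Om\perp d^*\Om$. Hence $\ker D=\ker d\cap\ker d^*$,
and this space is orthogonal to $d\Om\oplus d^*\Om$. The latter contains
$D\Om$, so Condition~3 follows.
\end{proof}

\section{The choice of inner product}\label{sec:inner}

We now prove \cite[Theorem~6.1]{KMT}. Here $\sa$ is again any Hopf
$*$-algebra with a Haar integral.

\begin{thm}\label{thm:unitary}
Let $(\Om,d)$ be a non-degenerate, strongly finite-dimensional
$*$-differential calculus of dimension $N$, with $\dim\ominv_N=1$ and
$d(\ominv_{N-1})=0$. There is a graded, left-invariant inner product whose
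Hodge operator $L$ is unitary. For every such inner product,
\begin{enumerate}
\item $L^2=(-1)^{k(N-k)}$ on $\Om_k$;
\item $Ld=(-1)^{k+1}d^*L$ on $\Om_k$;
\item $Ldd^*=d^*dL$, $Ld^*d=dd^*L$ and $L\nabla=\nabla L$.
\end{enumerate}
\end{thm}

\begin{proof}
We first work on $\ominv$. Let $S$ be multiplication by $(-1)^{k(N-k)}$ in
degree $k$; it commutes with $F$. Since $\ta^*=\ta$, the complex conjugate of
$\int\eta^*\xi$ is $\int(\eta^*\xi)^*=\int\xi^*S\eta$. Thus $F^*=SF$,
whatever the graded inner product. In particular, $L=F^{-1}$ is unitary if,
and only if, $F^2=S$, which is Condition~1.

Start with any graded inner product for which $\n1=1$, and a volume element
$\ta$. The positive invertible operator $|F|=(F^*F)^{1/2}$ is a polynomial
in $SF^2$, so it has degree zero and commutes with $F$. Hence
\[
\ip\xi\eta'=\ip{|F|\xi}\eta
\]
is a graded inner product. Since $F$ interchanges $1$ and $\ta$, both are
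fixed by $|F|$ and remain unit vectors; in particular the integral is
unchanged. For the new inner product, $F$ is replaced by $|F|^{-1}F$, whose
square is $(SF^2)^{-1}F^2=S$. So the new Hodge operator is unitary.

Now let $L$ be unitary. Theorem~\ref{thm:codiff} and its adjoint read
\[
d^*=(-1)^kL^{-1}dL\ \text{ on }\Om_k,\qquad
d=(-1)^kL^{-1}d^*L\ \text{ on }\Om_{k-1}.
\]
The second equation is Condition~2. Composing the two in either order gives
$dd^*=L^{-1}d^*dL$ and $d^*d=L^{-1}dd^*L$, and hence Condition~3.
\end{proof}

\section{The three-dimensional calculus over $SU_q(2)$}\label{sec:example}

Let $q$ be real, with $0<|q|<1$. We begin with the data that we take
from~\cite{WOR1}, written in the notation of~\cite{KMT}. The algebra
$\ominv$ is generated by $1$-forms $\eta_1,\eta_2,\eta_3$, and the eight
products with strictly increasing indices form a basis. We have $\eta_r^2=0$
and
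\begin{gather*}
\eta_2\eta_1=-q^4\eta_1\eta_2,\qquad
\eta_3\eta_2=-q^4\eta_2\eta_3,\qquad
\eta_3\eta_1=-q^2\eta_1\eta_3,\\
d\eta_1=q^2(1+q^2)\eta_1\eta_2,\qquad d\eta_2=q\eta_1\eta_3,\qquad
d\eta_3=q^2(1+q^2)\eta_2\eta_3
\end{gather*}
\cite[Tables 5 and 6]{WOR1}. Also, $\eta_1^*=q\eta_3$ and
$\eta_2^*=-\eta_2$.

For $m=0,\frac12,1,\dots$ there is, up to equivalence, exactly one
irreducible representation $W^M$ of dimension $M=2m+1$. The entries
$W^M_{pk}$, where $p,k\in\{-m,-m+1,\dots,m\}$, together form a basis of
$\sa$. By \cite[Theorem~5.4]{WOR1}, they can be chosen so that, for fixed $M$
and $p$, the elements $w_k=W^M_{pk}$ satisfy
\begin{equation}\label{eq:dw}
dw_k=-c_{k+1}w_{k+1}\eta_1+\la_kw_k\eta_2+qc_kw_{k-1}\eta_3.
\end{equation}
Here $w_k=0$ for $|k|>m$, and
\[
\la_k=\frac{q^2(q^{-4k}-1)}{1-q^2},\qquad
c_k=\frac{q}{1-q^2}\bigl[(q^{-2k}-q^{2m})(q^{-2m}-q^{2-2k})\bigr]^{1/2},
\]
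except that $c_k=0$ unless $-m<k\le m$. Note that
\begin{equation}\label{eq:lambda}
q^4\la_{k+1}=\la_k+q^2(1+q^2).
\end{equation}

The inner product of \cite[Section~8]{KMT} is the one for which $1$, the
$\eta_r$ and
\[
\zeta_1=q^{-7}\eta_1\eta_2,\quad \zeta_2=-q^{-6}\eta_3\eta_1,\quad
\zeta_3=q\eta_2\eta_3,\quad \ta=\eta_1\eta_2\eta_3
\]
are orthonormal. The relations give $\ta^*=\ta$, $d\zeta_r=0$ and
\begin{equation}\label{eq:products}
\eta_3\zeta_1=q^{-1}\ta,\qquad \eta_2\zeta_2=-\ta,\qquad \eta_1\zeta_3=q\ta,
\end{equation}
the other products $\eta_r\zeta_s$ being zero. Thus
$\eta_r^*\zeta_s=\delta_{rs}\ta$ and, applying the involution,
$\zeta_s^*\eta_r=\delta_{rs}\ta$. So $F$ interchanges $1$ with $\ta$ and
$\eta_r$ with $\zeta_r$. It follows that the calculus is non-degenerate, that
$L=F$ is unitary with $L^2=\id$, and that Theorems~\ref{thm:codiff}
and~\ref{thm:unitary} apply.

For $k=-m-1,-m,\dots,m+1$, let $\E(M,p,k)$ be the span of
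\[
f_1=w_{k+1}\eta_1,\qquad f_2=w_k\eta_2,\qquad f_3=w_{k-1}\eta_3.
\]
The non-zero $f_r$ form a basis of this space. Each basis element
$W^M_{pj}\eta_r$ of $\Om_1$ occurs exactly once in this way, so $\Om_1$ is
the direct sum of the spaces $\E(M,p,k)$. Set
\begin{gather*}
\nu_k=c_{k+1}^2+\la_k^2+q^2c_k^2,\qquad B_k=q^5+(q^3-q^7)\la_k,\\
\mu_k^\pm=\tfrac12\Bigl(B_k\pm\sqrt{B_k^2+4q^{10}\nu_k}\,\Bigr).
\end{gather*}

\begin{thm}\label{thm:eigen}
On $\Om_0$ we have $\nabla W^M_{pk}=\nu_kW^M_{pk}$. Each space $\E(M,p,k)$
is invariant under $\nabla$, and the eigenvalues on it, counted with
multiplicity, are as follows:
\[
\begin{array}{l|l|l}
&\text{basis}&\text{eigenvalues}\\ \hline
|k|<m& f_1,f_2,f_3&\nu_k,\ (\mu_k^+)^2,\ (\mu_k^-)^2\\
k=-m<0& f_1,f_2&\nu_k,\ (q^5-q^7\la_k)^2\\
k=m>0& f_2,f_3&\nu_k,\ (q^5+q^3\la_k)^2\\
k=-m-1& f_1& q^{14}\la_k^2\\
k=m=0& f_2& q^{10}\\
k=m+1& f_3& q^6\la_k^2
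\end{array}
\]
The restrictions of $\nabla$ to $\Om_2$ and $\Om_3$ are unitarily
equivalent, via $L$, to its restrictions to $\Om_1$ and $\Om_0$,
respectively.
\end{thm}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:unitary}. Let $T=Ld$ on
$\Om_1$. By Theorem~\ref{thm:codiff}, $\nabla=T^2+dd^*$ on $\Om_1$, and
$d^*(a\eta_r)=-L((da)\zeta_r)$, for $a\in\sa$. Let $v$ be the column vector
$(-c_{k+1},\la_k,qc_k)^t$. Then (\ref{eq:dw}) and~(\ref{eq:products}) give
\begin{equation}\label{eq:v}
dw_k=\sum_r v_rf_r,\qquad d^*f_r=v_rw_k.
\end{equation}
Hence $\nabla w_k=(v^tv)w_k=\nu_kw_k$.

Next, the Leibniz rule, (\ref{eq:dw}) and~(\ref{eq:lambda}) give
\begin{align*}
df_1&=-\la_kw_{k+1}\eta_1\eta_2+qc_{k+1}w_k\eta_3\eta_1,\\
df_2&=-c_{k+1}w_{k+1}\eta_1\eta_2-q^{-1}w_k\eta_3\eta_1
       -q^5c_kw_{k-1}\eta_2\eta_3,\\
df_3&=q^{-2}c_kw_k\eta_3\eta_1+q^4\la_kw_{k-1}\eta_2\eta_3.
\end{align*}
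Now $L$ sends $\eta_1\eta_2$, $\eta_3\eta_1$, $\eta_2\eta_3$ to $q^7\eta_1$,
$-q^6\eta_2$, $q^{-1}\eta_3$. So $T$ preserves $\E=\E(M,p,k)$ and has on it
the real symmetric matrix
\[
A=\begin{bmatrix}
-q^7\la_k&-q^7c_{k+1}&0\\
-q^7c_{k+1}&q^5&-q^4c_k\\
0&-q^4c_k&q^3\la_k
\end{bmatrix},
\]
where the $r$th row and column are deleted if $f_r=0$.

If $\dim\E=1$, then $w_k=0$ or $v=0$. So $d^*$ vanishes on $\E$, and
$\nabla$ is the square of the remaining entry of $A$. This gives the last
three lines of the table.

If $\dim\E>1$, then $v\ne0$, and $v_r=0$ whenever $f_r=0$; we delete such an
entry from $v$ as well. By~(\ref{eq:v}) and $d^2=0$, the matrix of $\nabla$
on $\E$ is
\[
A^2+vv^t,\qquad\text{where }Av=0.
\]
Diagonalise $A$ in a basis of column vectors that is orthogonal for the dot
product and contains $v$. We see that $\nabla$ has the eigenvalue $\nu_k$ on
$v$, and that its other eigenvalues are the squares of the other eigenvalues
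of $A$. When $\dim\E=2$, the other eigenvalue of $A$ is its trace, which
gives the second and third lines. When $\dim\E=3$, the middle row of $Av=0$
reads $\la_k=c_k^2-q^2c_{k+1}^2$. The principal $2\times2$ minors of $A$ are
therefore $-q^{10}c_{k+1}^2$, $-q^{10}\la_k^2$ and $-q^{12}c_k^2$, with sum
$-q^{10}\nu_k$. As $A$ is singular with trace $B_k$, its characteristic
polynomial is $x(x^2-B_kx-q^{10}\nu_k)$. This gives the first line.
\end{proof}

The three principal results are now proved. We finish by deducing the two
estimates \cite[Theorems 8.3 and 8.5]{KMT}.

\begin{cor}\label{cor:bound}
There is a constant $C>0$, depending only on $q$, such that
$\nabla\ge C\max(q^{-8k},1)$ on every $\E(M,p,k)$.
\end{cor}

\begin{proof}
Since $q^{-4k}=1+(q^{-2}-1)\la_k$, it is enough to bound each eigenvalue in
the table below by a fixed positive multiple of $1+\la_k^2$. For
$-m<k\le m$,
\[
c_k^2=q^{2-2(m+k)}\,\frac{1-q^{2(m+k)}}{1-q^2}\,
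\frac{1-q^{2(m-k+1)}}{1-q^2}\ge1,
\]
so $\nu_k\ge q^2+\la_k^2$ wherever $\nu_k$ occurs in the table. It follows
that $|B_k|\le2\sqrt{\nu_k}$ and $|\mu_k^\pm|\le3\sqrt{\nu_k}$. But
$|\mu_k^+\mu_k^-|=q^{10}\nu_k$, so
$|\mu_k^\pm|\ge q^{10}\sqrt{\nu_k}/3$. For the remaining eigenvalues it
suffices to note that $\la_k$ has the sign of $k$, and that
$|\la_k|\ge q^2$ when $|k|\ge1$.
\end{proof}

For the second estimate, let $\sa_k$ be the span of all the $W^M_{pk}$ with
a given $k$. We need the bi-module structure of the calculus~\cite{WOR1}: if
$a\in\sa_k$, then $\eta_2a=q^{-4k}a\eta_2$ and $\eta_ra=q^{-2k}a\eta_r$, for
$r=1,3$. We let forms act on $\Om$ by left multiplication. An element
$a\in\sa$ acts boundedly, with adjoint $a^*$, because $h$ is a state on the
C*-algebra of $SU_q(2)$. Set $R=(1+\nabla)^{-1/2}$. All complex powers of
$R$ are defined on $\Om$, by Theorem~\ref{thm:decomp}.

\begin{cor}
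If $a\in\sa$ and $0\le\beta\le1$, then $R^\beta[D,a]R^{1-\beta}$ is bounded.
\end{cor}

\begin{proof}
For $b\in\sa_k$ and $b'\in\sa_l$, Equation~(\ref{eq:v}) gives
\[
\la_k\ip b{b'}=\ip{db}{b'\eta_2}=\ip b{d^*(b'\eta_2)}=\la_l\ip b{b'},
\]
so the $\sa_k$ are pairwise orthogonal. Let $Q$ be multiplication by
$\max(q^{-4k},1)$ on $\sa_k\ot\ominv$. The spaces
$\sa_k+\sa_{k+1}\eta_1+\sa_k\eta_2+\sa_{k-1}\eta_3$ decompose
$\Om_0\oplus\Om_1$ orthogonally and are invariant under $Q$ and $\nabla$. On
the $k$th of them, $\n Q\le q^{-4}\max(q^{-4k},1)$, while the eigenvalues of
$1+\nabla$ are at least a fixed positive multiple of $\max(q^{-8k},1)$, by
Corollary~\ref{cor:bound} and the inequality $\nu_k\ge\la_k^2$. Hence $QR$
is bounded on $\Om_0\oplus\Om_1$. As it commutes with $L$, it is bounded on
$\Om$, and so is its adjoint $RQ$.

By the bi-module relations, $\eta_r$ acts as $Y_rQ=QY_r$, with $Y_r$
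bounded. The operator $X=[d,a]$ is left multiplication by $da$, and we may
write $da=\sum_ra_r\eta_r=\sum_r\eta_rb_r$, with $a_r,b_r\in\sa$. So
$XR=\sum_ra_rY_rQR$ and $RX=\sum_rRQY_rb_r$ are bounded, with norms at most
$K$, say. For unit vectors $\om,\om'\in\Om$, the function
$z\mapsto\ip{R^zXR^{1-z}\om}{\om'}$ is a finite linear combination of
functions $t^z$ with $t>0$. Its modulus is at most $K$ when
$\operatorname{Re}z$ is $0$ or $1$, since imaginary powers of $R$ are
unitary. By Hadamard's three-lines theorem,
$\n{R^\beta[d,a]R^{1-\beta}}\le K$. Replacing $a$ by $a^*$ and $\beta$ by
$1-\beta$, and taking the adjoint, we find that
$R^\beta[d^*,a]R^{1-\beta}$ is bounded too.
\end{proof}

\end{document}
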